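\documentclass[11pt]{article}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Po}{\textnormal{Po}}
\newcommand{\indi}{\mathbf 1}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dTV}{d_{TV}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}

\title{On the Maximal Dimension of Random Simplicial Complexes:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nagy determined the asymptotic size and the moments of the dimension of the Vietoris--Rips and \v Cech complexes over a Poisson point process in four density regimes, with concentration on two values in the two sparse ones. We give a short, self-contained proof of this theorem, including its error terms. The two complexes are treated together, and the two-point concentration follows from deleting one point in a small cube, with no second moment computation. We also show that an existence claim in the sparsest regime needs a convergence hypothesis.
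\end{abstract}

\section{Introduction}

The random geometric graph of Gilbert \cite{Gilbert} joins two points of a random configuration when they are close to each other. Its clique number is a classical extreme value of stochastic geometry, and so is the scan statistic, the largest number of points covered by a translate of a given set; see \cite[Chapter~6]{PenroseBook}. Up to a shift by one, the clique number is the dimension of the Vietoris--Rips complex, and the scan statistic of a ball is the dimension of the \v Cech complex. Nagy \cite{Nagy} recently described both dimensions for a Poisson point process. Our aim is to simplify the proof of the main theorem of that paper.

The model is as follows. Let $W\subset\R^d$ be compact and convex with volume one, and let $\eta_t$ be a Poisson point process on $W$ with constant intensity $t$. Given $r_t>0$, we call a finite subset of $\R^d$ a \textit{cluster} if its diameter is at most $r_t$ (the \textit{Vietoris--Rips} case), or if it lies in a closed ball of radius $r_t/2$ (the \textit{\v Cech} case). In either case, the \textit{$j$-faces} of the complex are the clusters consisting of $j+1$ points of $\eta_t$, and $f_j$ is their number. The \textit{dimension} $D_t$ is the largest $j$ with $f_j>0$, and is $-1$ if $\eta_t$ is empty. With $\kappa_d$ the volume of the unit ball, we put
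\[
\rho_t:=tr_t^d,\qquad \mu_t:=\frac{\kappa_d}{2^d}\rho_t,\qquad H(x):=x\ln x-x+1 .
\]
Thus $\mu_t$ is the mean number of points in a ball of radius $r_t/2$ inside $W$.

We prove the following result, which is \cite[Theorem~1.1]{Nagy}.

\begin{theorem}\label{thm:main}
Consider either complex, let $m\in\N$, and suppose that $r_t\to0$ as $t\to\infty$.
\begin{enumerate}[label=\roman*)]
\item Let $\rho_t=O(t^{-\alpha})$ for some $\alpha>0$. For any fixed $k\in\N$ and $\lambda\in[0,\infty)$, let $Z$ take the value $k-1$ with probability $e^{-\lambda}$ and the value $k$ otherwise. Then $\dTV(D_t,Z)$ and $|\EE D_t^m-\EE Z^m|$ are both $O(R_t)$, where
\[
R_t:=(t\rho_t^{k-1})^{-1}+t\rho_t^{k+1}+|\EE f_k-\lambda| .
\]
If the pair $(k,\lambda)$ satisfies
\begin{equation}\label{eq:pair}
\EE f_{k-1}\to\infty\quad\text{and}\quad \EE f_k\to\lambda,
\end{equation}
then $R_t\to0$, and hence $\PP(D_t\in\{k-1,k\})\to1$. There is exactly one such pair, provided that each $\EE f_j$ has a limit in $[0,\infty]$.

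\item Let $t^{\alpha}\rho_t\to\infty$ for every $\alpha>0$, and $\rho_t/\ln t\to0$. Then there are integers
\[
k_t\sim\frac{\ln t}{\ln(\ln (t)/\rho_t)}\to\infty
\]
for which $\PP(D_t\in\{k_t-1,k_t\})\to1$ and $\EE D_t^m\sim k_t^m$.

\item Let $\rho_t/\ln t\to B\in(0,\infty)$, and let $\beta>1$ solve $H(\beta)=(B\kappa_d2^{-d})^{-1}$. Then $D_t/(\beta\mu_t)\to1$ in probability, and $\EE D_t^m\sim(\beta\mu_t)^m$.

\item Let $\rho_t/\ln t\to\infty$. Then $D_t/\mu_t\to1$ in probability, and $\EE D_t^m\sim\mu_t^m$.
\end{enumerate}
\end{theorem}

The proviso at the end of i) is a necessary correction. In \cite{Nagy}, a pair satisfying \eqref{eq:pair} is asserted to exist whenever $r_t$ is decreasing. However, $r_t^d=(2+\sin\ln t)/t^2$ is decreasing, and for this choice
\[
\EE f_1=\frac{t^2}{2}\int_W\Vol\big(W\cap B(x,r_t)\big)\dd x\sim\frac{\kappa_d}{2}(2+\sin\ln t)
\]
is bounded but does not converge, while $\EE f_j\to0$ for $j\ge2$ by \eqref{eq:mean} below. So no pair exists. Whenever one does exist, i) gives all the conclusions of \cite{Nagy} with the same error terms. We do not need $r_t$ to be monotone.

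Two-point concentration for scan statistics and clique numbers goes back to M\aa nsson \cite{M99} and Penrose \cite{P02}. For the binomial point process, M\"uller \cite{M08} established it in the whole sublogarithmic range, and the laws of large numbers are found in Penrose \cite[Chapter~6]{PenroseBook} and McDiarmid and M\"uller \cite{MM11}. The proof in \cite{Nagy} builds on these works. It obtains i) from the variance asymptotics and the Poisson approximation of subgraph counts in \cite{PenroseBook}. For ii) it adapts M\"uller's argument, whose main step bounds the variance of the number of points lying in large faces. For the moments, it estimates scan statistics with an auxiliary Poisson process, passes from the \v Cech to the Vietoris--Rips complex, and expands the resulting bounds separately in each regime.

Our proof of ii)--iv) uses a single sequence: the probability $q_n$ that a cube of side $2r_t$ contains a cluster of $n$ points. The upper tail of $D_t$ is controlled by $q_n$ through a union bound, and the lower tail through independence. Deleting a point gives
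\[
(n+1)q_{n+1}\le 2^d\rho_t\,q_n ,
\]
and since the same sequence governs both tails, two-point concentration follows without a variance bound. An implicit centring then makes the exponent in the tail bounds linear, so that the three regimes share one computation. Part i) follows from a first moment bound and a differential inequality, proved in a few lines.

Several ingredients are borrowed. Lower bounds from disjoint regions, and upper bounds from discretisation and the isodiametric inequality, are used in \cite{PenroseBook,MM11,Nagy}. A centring defined through $H$ is used in \cite{MM11} for regimes iii) and iv), and general notions of cluster appear in \cite{P02,M08}. The principle that a maximum of independent integer variables concentrates on two values when the ratio of consecutive tails tends to zero is due to Anderson \cite{A70}. M\"uller's argument, as presented in \cite{Nagy}, also compares consecutive cluster sizes by removing a point. It does so for expected counts, and our saving comes from doing it for $q_n$ instead. Finally, Lemma~\ref{lemma:void} combines the size-bias coupling of Poisson approximation (see \cite{BHJ} and \cite[Section~8]{P18}) with a differential inequality in the spirit of Janson \cite{J90}.

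Section~\ref{section:prelim} states the three textbook facts that we use. Section~\ref{section:exp} proves the convergence in probability and of moments in regimes ii)--iv). Section~\ref{section:tpc} proves i) and completes ii). The large deviation principle and the one-dimensional limit theorems of \cite{Nagy} are not considered here.

\section{Preliminaries}\label{section:prelim}

From now on we write $r,\rho,\mu$ for $r_t,\rho_t,\mu_t$. Limits are taken as $t\to\infty$, and $t$ is assumed to be large. The closed ball with centre $x$ and radius $s$ is $B(x,s)$, the total variation distance is $\dTV$, and $\Po(\nu)$ is a Poisson variable with mean $\nu$. For a finite set $X\subset\R^d$, let $\omega(X)$ be the size of its largest cluster, and put $\omega_t:=\omega(\eta_t)=D_t+1$.

Only the following properties of clusters are used, and both complexes have them. Subsets and translates of clusters are clusters; every cluster has diameter at most $r$; and every finite subset of a ball of radius $r/2$ is a cluster.

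The first fact we need is the Mecke formula \cite[Theorem~4.4]{PoissonBook}. Let $\zeta$ be a Poisson point process of intensity $t$ on a bounded Borel set $A$, and let $\zeta^n_{\neq}$ be the set of its $n$-tuples of distinct points. For measurable $g\ge0$,
\begin{equation}\label{eq:Mecke}
\EE\sum_{\mathbf x\in\zeta^n_{\neq}}g(\mathbf x,\zeta)=t^n\int_{A^n}\EE g(\mathbf x,\zeta\cup\mathbf x)\dd\mathbf x,
\end{equation}
where $\zeta\cup\mathbf x$ denotes $\zeta$ with the entries of $\mathbf x$ added.

The second is that, for $n\in\N$ and $0<\nu\le n$,
\begin{equation}\label{eq:Poisson}
\frac{e^{-\nu H(n/\nu)}}{e\sqrt n}\le\PP(\Po(\nu)\ge n)\le e^{-\nu H(n/\nu)} .
\end{equation}
The upper bound is Chernoff's \cite[Lemma~1.2]{PenroseBook}. For the lower bound, insert $n!\le e\sqrt n\,(n/e)^n$ into $\PP(\Po(\nu)=n)=e^{-\nu}\nu^n/n!$.

The third is the isodiametric inequality: a bounded Borel set $A\subset\R^d$ satisfies
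\begin{equation}\label{eq:iso}
\Vol(A)\le\kappa_d\,(\diam(A)/2)^d ;
\end{equation}
see \cite[Theorem~8.8]{Gruber}, applied to the closed convex hull of $A$.

\section{Proof of the expectation}\label{section:exp}

Let $\zeta$ be a Poisson point process of intensity $t$ on the cube $Q:=[0,2r)^d$, and put
\[
q_n:=\PP(\omega(\zeta)\ge n).
\]
We first reduce both tails of $\omega_t$ to $q_n$, and then compare $q_n$ with Poisson tails.

\begin{lemma}\label{lemma:cubes}
There are constants $c,C>0$, depending only on $W$, such that for all $n\in\N$,
\[
\PP(\omega_t\ge n)\le Cr^{-d}q_n\qquad\text{and}\qquad\PP(\omega_t<n)\le\exp(-cr^{-d}q_n).
\]
\end{lemma}

\begin{proof}
A cluster has diameter at most $r$, so it lies in one of the cubes $Q+rz$, $z\in\Z^d$. At most $Cr^{-d}$ of these meet $W$, and each contains a cluster of $n$ points of $\eta_t$ with probability at most $q_n$. This gives the first bound. Since $W$ has interior points, it contains at least $cr^{-d}$ disjoint translates of $Q$. By independence, $\PP(\omega_t<n)\le(1-q_n)^{cr^{-d}}$, which gives the second.
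\end{proof}

\begin{lemma}\label{lemma:compare}
For every $a>1$ there is a constant $C_a$, depending only on $a$ and $d$, such that for all $n\in\N$,
\[
\PP(\Po(\mu)\ge n)\le q_n\le C_a\,\PP(\Po(a\mu)\ge n).
\]
\end{lemma}

\begin{proof}
The lower bound holds because $Q$ contains a ball of radius $r/2$. For the upper bound, choose $M\in\N$ with $(1+4\sqrt d/M)^d\le a$, and cut $Q$ into $M^d$ cubical cells of side $2r/M$. The union of the cells meeting a given cluster has diameter at most $(1+4\sqrt d/M)r$, and so has volume at most $a\mu/t$ by \eqref{eq:iso}. Hence, if $\omega(\zeta)\ge n$, then some union of cells with volume at most $a\mu/t$ contains at least $n$ points of $\zeta$. There are at most $C_a:=2^{M^d}$ such unions.
\end{proof}

For the rest of this section, assume that one of the regimes ii)--iv) holds. As $H$ increases continuously from $0$ to $\infty$ on $[1,\infty)$, we may define $L$, $b>1$ and $h$, all depending on $t$, by
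\[
L:=\ln(r^{-d}),\qquad \mu H(b)=L,\qquad h:=b\mu .
\]
Note that $L\to\infty$. With this choice, \eqref{eq:Poisson} for $\nu=n/b$ reads
\begin{equation}\label{eq:linear}
\frac{e^{-nL/h}}{e\sqrt n}\le\PP\Big(\Po\Big(\frac nh\mu\Big)\ge n\Big)\le e^{-nL/h}\qquad\text{for all }n\in\N .
\end{equation}

Let us check that $h$ is the centring in Theorem~\ref{thm:main}. We have $L=\ln t-\ln\rho$, so $L\sim\ln t$ in regimes ii) and iii), and $L\le\ln t$ in regime iv). In iv), it follows that $H(b)\to0$, so $h\sim\mu$. In iii), $H(b)\to H(\beta)$, so $h\sim\beta\mu$. In ii), $H(b)\to\infty$, so $b\to\infty$ and $b\ln b\sim L/\mu$. Taking logarithms gives $\ln b\sim\ln(\ln(t)/\rho)$, and therefore
\[
h\sim\frac{L}{\ln b}\sim\frac{\ln t}{\ln(\ln(t)/\rho)},
\]
where the last denominator is $o(\ln t)$. In particular, $h\to\infty$ in all three regimes, and $h=O(L)$ in ii) and iii). We now show that
\begin{equation}\label{eq:LLN}
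D_t/h\to1\ \text{ in probability}\qquad\text{and}\qquad\EE D_t^m\sim h^m .
\end{equation}

\subsection{Proof of the lower bound}

Fix $x\in(0,1)$. In regime iv), $\omega_t$ is at least the number of points in a fixed ball of radius $r/2$ in $W$. This is a Poisson variable with mean $\mu\sim h\to\infty$, so $\PP(\omega_t<xh)\to0$ by Chebyshev's inequality.

In regimes ii) and iii), let $n:=\lceil xh\rceil$. Then $n/h\to x$, so $n\le h$ for large $t$. By Lemma~\ref{lemma:compare}, \eqref{eq:linear} and $h=O(L)$,
\[
r^{-d}q_n\ge e^L\,\PP\Big(\Po\Big(\frac nh\mu\Big)\ge n\Big)\ge\frac{e^{(1-n/h)L}}{e\sqrt h}\to\infty .
\]
Lemma~\ref{lemma:cubes} now gives $\PP(\omega_t<xh)\to0$ here as well.

\subsection{Proof of the upper bound}

Fix $a>1$. For any real $x\ge a$, let $n:=\lceil xh\rceil$, so that $n/h\ge x\ge a$. The two lemmas and \eqref{eq:linear} give
\[
\PP(\omega_t\ge xh)\le CC_a\,e^L\,\PP\Big(\Po\Big(\frac nh\mu\Big)\ge n\Big)\le CC_a\,e^{-(x-1)L}.
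\]
For $x=a$ this tends to zero, so $\omega_t/h\to1$ in probability. Moreover, once $L\ge1$, the tail of $\omega_t/h$ is bounded by an exponential that does not depend on $t$, so every power of $\omega_t/h$ is uniformly integrable. Both properties pass to $D_t/h=\omega_t/h-1/h$. This proves \eqref{eq:LLN}, and with it parts iii) and iv). \hfill$\square$

\section{Proof of the two-point concentration}\label{section:tpc}

We begin with regime i). Let $S_j\subset W^{j+1}$ be the set of tuples $\mathbf x=(x_0,\ldots,x_j)$ of distinct points that form a cluster. By \eqref{eq:Mecke}, $\EE f_j=t^{j+1}\Vol(S_j)/(j+1)!$. The entries of a tuple in $S_j$ all lie in $B(x_0,r)$. Conversely, $W$ contains at least $cr^{-d}$ disjoint balls of radius $r/2$, and any $j+1$ distinct points in one of them form a cluster. Therefore
\begin{equation}\label{eq:mean}
\frac{cr^{-d}\mu^{j+1}}{(j+1)!}\le\EE f_j\le\frac{t(\kappa_d\rho)^j}{(j+1)!}\qquad\text{for all }j\ge0,
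\end{equation}
and in particular $\EE f_j=\Theta(t\rho^j)$ for fixed $j$.

\begin{lemma}\label{lemma:void}
For every $j\ge0$, we have $|\PP(D_t<j)-e^{-\EE f_j}|\le2^d\kappa_d\rho$.
\end{lemma}

\begin{proof}
Write $f(X)$ for the number of clusters of $j+1$ points in $X$. Put $\Lambda:=\EE f_j$ and $G(z):=\EE z^{f(\eta_t)}$ for $z\in[0,1]$, so that $G(0)=\PP(D_t<j)$ and $G(1)=1$. By \eqref{eq:Mecke}, for $0<z<1$,
\[
G'(z)-\Lambda G(z)=\frac{t^{j+1}}{(j+1)!}\int_{S_j}\EE\big[z^{f(\eta_t\cup\mathbf x)-1}-z^{f(\eta_t)}\big]\dd\mathbf x .
\]
The bracket lies in $[-1,1]$. If $\eta_t$ has no point in $B(x_0,2r)$, then no point of $\eta_t$ is within distance $r$ of an entry of $\mathbf x$. In that case $f(\eta_t\cup\mathbf x)=f(\eta_t)+1$, and the bracket vanishes. The opposite case has probability at most $2^d\kappa_d\rho$, so $|G'(z)-\Lambda G(z)|\le2^d\kappa_d\rho\,\Lambda$. Integrating the derivative of $e^{-\Lambda z}G(z)$, we obtain
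\[
|e^{-\Lambda}-G(0)|\le2^d\kappa_d\rho\int_0^1\Lambda e^{-\Lambda z}\dd z\le2^d\kappa_d\rho .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} i)]
Since $\rho\to0$, we may assume $\rho\le1$. Also $\rho\le R_t$, because $\rho$ is the geometric mean of the first two terms of $R_t$. By Lemma~\ref{lemma:void}, \eqref{eq:mean} and the inequality $e^{-y}\le1/y$,
\begin{align*}
\PP(D_t<k-1)&\le(\EE f_{k-1})^{-1}+2^d\kappa_d\rho=O(R_t),\\
|\PP(D_t<k)-e^{-\lambda}|&\le|\EE f_k-\lambda|+2^d\kappa_d\rho=O(R_t),\\
\PP(D_t>k)\le\sum_{j>k}j^m\,\PP(D_t=j)&\le\sum_{j>k}j^m\,\EE f_j\le t\rho^{k+1}\sum_{j\ge1}\frac{j^m\kappa_d^j}{(j+1)!}=O(R_t).
\end{align*}
Together these show that $\PP(D_t=j)=\PP(Z=j)+O(R_t)$ for each of the finitely many values $-1\le j\le k$, and the last line bounds the contribution of all larger values. The estimates for the total variation distance and for the moments follow.

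If \eqref{eq:pair} holds, then \eqref{eq:mean} gives $t\rho^{k-1}\to\infty$ and $t\rho^{k+1}=O(\rho\,\EE f_k)\to0$, so $R_t\to0$. Lastly, suppose that every $\EE f_j$ has a limit in $[0,\infty]$. The limit is infinite for $j=0$ and zero for $j>1/\alpha$. As $\EE f_{j+1}/\EE f_j\to0$, all limits after the first finite one are zero. So \eqref{eq:pair} holds precisely when $k$ is the first index with a finite limit and $\lambda$ is that limit.
\end{proof}

In regime ii), it remains to show that $q_n$ drops sharply from one index to the next.

\begin{lemma}\label{lemma:ratio}
For every $n\in\N$, we have $(n+1)q_{n+1}\le2^d\rho\,q_n$.
\end{lemma}

\begin{proof}
If $\zeta$ contains a cluster of $n+1$ points, then deleting any one of these points leaves a cluster of $n$ points. Hence, by \eqref{eq:Mecke},
\[
(n+1)q_{n+1}\le\EE\sum_{x\in\zeta}\indi\big(\omega(\zeta\setminus\{x\})\ge n\big)=t\Vol(Q)\,q_n=2^d\rho\,q_n .\qedhere
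\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} ii)]
Put $\delta:=\sqrt{\rho/h}$, which tends to zero because $b\to\infty$. Let $k=k_t$ be the least integer $k\ge h/2$ with $r^{-d}q_{k+1}\le1/\delta$. It exists since $q_n\to0$ as $n\to\infty$ for fixed $t$. By Lemmas~\ref{lemma:cubes} and~\ref{lemma:ratio},
\[
\PP(\omega_t\ge k+2)\le Cr^{-d}q_{k+2}\le C\cdot\frac{2^d\rho}{k+2}\cdot\frac1\delta\le2^{d+1}C\delta\to0 .
\]
By minimality, either $k=\lceil h/2\rceil$ or $r^{-d}q_k>1/\delta$. So by Lemma~\ref{lemma:cubes} and \eqref{eq:LLN},
\[
\PP(\omega_t<k)\le\PP(\omega_t<h/2)+e^{-c/\delta}\to0 .
\]
As $D_t=\omega_t-1$, we conclude that $\PP(D_t\in\{k_t-1,k_t\})\to1$. Since also $D_t/h\to1$ in probability and $h\to\infty$, we must have $k_t\sim h$. This gives the stated asymptotics of $k_t$, and $\EE D_t^m\sim k_t^m$ by \eqref{eq:LLN}.
\end{proof}

\begin{thebibliography}{99}

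\bibitem{A70} C.~W. Anderson, \textit{Extreme value theory for a class of discrete distributions with applications to some stochastic processes}, J. Appl. Probab. \textbf{7} (1970), 99--113.

\bibitem{BHJ} A.~D. Barbour, L.~Holst and S.~Janson, \textit{Poisson Approximation}, Oxford Univ. Press, Oxford, 1992.

\bibitem{Gilbert} E.~N. Gilbert, \textit{Random plane networks}, J. Soc. Ind. Appl. Math. \textbf{9} (1961), 533--543.

\bibitem{Gruber} P.~M. Gruber, \textit{Convex and Discrete Geometry}, Springer, Berlin, 2007.

\bibitem{J90} S.~Janson, \textit{Poisson approximation for large deviations}, Random Struct. Algorithms \textbf{1} (1990), 221--229.

\bibitem{PoissonBook} G.~Last and M.~Penrose, \textit{Lectures on the Poisson Process}, Cambridge Univ. Press, Cambridge, 2018.

\bibitem{M99} M.~M\aa nsson, \textit{Poisson approximation in connection with clustering of random points}, Ann. Appl. Probab. \textbf{9} (1999), 465--492.

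\bibitem{MM11} C.~McDiarmid and T.~M\"uller, \textit{On the chromatic number of random geometric graphs}, Combinatorica \textbf{31} (2011), 423--488.

\bibitem{M08} T.~M\"uller, \textit{Two-point concentration in random geometric graphs}, Combinatorica \textbf{28} (2008), 529--545.

\bibitem{Nagy} K.~Nagy, \textit{On the maximal dimension of random simplicial complexes}, arXiv:2512.16458 (2025).

\bibitem{P02} M.~Penrose, \textit{Focusing of the scan statistic and geometric clique number}, Adv. Appl. Probab. \textbf{34} (2002), 739--753.

\bibitem{PenroseBook} M.~Penrose, \textit{Random Geometric Graphs}, Oxford Univ. Press, Oxford, 2003.

\bibitem{P18} M.~Penrose, \textit{Inhomogeneous random graphs, isolated vertices, and Poisson approximation}, J. Appl. Probab. \textbf{55} (2018), 112--136; section numbers refer to arXiv:1507.07132.

\end{thebibliography}

\end{document}
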